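\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\W}{\mathfrak W}
\newcommand{\fC}{\mathfrak C}
\newcommand{\vv}[1]{{\boldsymbol #1}}

\title[Boundary limits of random Motzkin paths]{An elementary proof of the boundary limit theorems for random Motzkin paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bryc and Wang determined the joint limit of the initial and final segments of a long random Motzkin path with weighted end points. They treated two regimes: end point weights with finite first moments, and geometric weights with ratio $\rho\ge1$ at the right end. We give a short self-contained proof of both theorems, which uses no integrals, orthogonal polynomials or local limit theorems. The first theorem comes from the reflection principle and a contracting recursion for two trinomial coefficients. The second comes from the same estimate and the divergence of $\sum(n+1)\rho^n$, by an argument that does not distinguish $\rho=1$ from $\rho>1$.
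\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motzkin paths with weighted end points}

A Motzkin path of length $L\ge0$ is a sequence $\vv\gamma=(\gamma_0,\dots,\gamma_L)$ in $\ZZ_{\ge0}$ with steps $\gamma_k-\gamma_{k-1}\in\{-1,0,1\}$. Throughout the paper $\sigma>0$ is fixed, and the weight of a path is
\[
w(\vv\gamma):=\sigma^{\#\{k:\ \gamma_k=\gamma_{k-1}\}}.
\]
Let $\W^{(L)}_{m,n}$ be the total weight of the Motzkin paths of length $L$ from $m$ to $n$. Given non-negative sequences $\vv\alpha=(\alpha_n)_{n\ge0}$ and $\vv\beta=(\beta_n)_{n\ge0}$, neither identically zero, put
\[
\PP_L(\vv\gamma):=\frac{\alpha_{\gamma_0}w(\vv\gamma)\beta_{\gamma_L}}{\fC_L},
\qquad
\fC_L:=\sum_{m,n\ge0}\alpha_m\W^{(L)}_{m,n}\beta_n .
\]
The constant $\fC_L$ is positive for large $L$, because $\W^{(L)}_{m,n}>0$ when $L\ge|m-n|$. Under the hypotheses of either theorem below it is also finite, as the proofs will show. Let $(\gamma^{(L)}_0,\dots,\gamma^{(L)}_L)$ have law $\PP_L$, and let $\widetilde\gamma^{(L)}_k:=\gamma^{(L)}_{L-k}$ be the reversed path. Both sequences are extended by zeros for $k>L$, and $\Rightarrow$ denotes weak convergence in the product topology.

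One notation covers all the limits. For $\rho\ge1$ and $n\ge0$ let
\[
\lambda_\rho:=\rho+\sigma+\frac1\rho,
\qquad
h_\rho(n):=\sum_{j=0}^n\rho^{2j-n}=
\begin{cases}
n+1&\mbox{if }\rho=1,\\[1mm]
\dfrac{\rho^{n+1}-\rho^{-(n+1)}}{\rho-\rho^{-1}}&\mbox{if }\rho>1,
\end{cases}
\]
and let $C_{\vv\alpha,\rho}:=\sum_{n\ge0}\alpha_nh_\rho(n)$. With $h_\rho(-1):=0$ we have $h_\rho(n-1)+\sigma h_\rho(n)+h_\rho(n+1)=\lambda_\rho h_\rho(n)$, so
\begin{equation}\label{eq:Q}
\mathsf Q^{(\rho)}_{n,m}:=\frac{h_\rho(m)}{\lambda_\rho h_\rho(n)}\left(\mathbf 1_{\{|m-n|=1\}}+\sigma\mathbf 1_{\{m=n\}}\right),\quad m,n\ge0,
\end{equation}
are transition probabilities. They are those of a lazy random walk conditioned to stay non-negative; see \citet{BD94}, and \citet{Pitman75} for the case $\sigma=0$, $\rho=1$.

\subsection{First result: boundary measures with finite first moments}

The two theorems that we prove are the main results of \citet{BW24}, Theorems 1.1 and 1.5 in the arXiv version.

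\begin{theorem}\label{T1}
If $\sum_n n\alpha_n<\infty$ and $\sum_n n\beta_n<\infty$, then
\[
\left(\{\gamma^{(L)}_k\}_{k\ge0},\{\widetilde\gamma^{(L)}_k\}_{k\ge0}\right)\Rightarrow\left(\{X_k\}_{k\ge0},\{X'_k\}_{k\ge0}\right)\quad\mbox{as }L\to\infty.
\]
Here $X$ and $X'$ are independent Markov chains with transition probabilities $\mathsf Q^{(1)}$ and
\[
\PP(X_0=n)=\frac{(n+1)\alpha_n}{C_{\vv\alpha,1}},\qquad
\PP(X'_0=n)=\frac{(n+1)\beta_n}{C_{\vv\beta,1}},\quad n\ge0.
\]
\end{theorem}

\subsection{Second result: an infinite geometric boundary measure}

\begin{theorem}\label{T2}
Let $\beta_n=\rho^n$ with $\rho\ge1$, and assume $C_{\vv\alpha,\rho}<\infty$. Then $\gamma^{(L)}_L\to\infty$ in probability, so $\gamma^{(L)}_L$ is not tight, and
\[
\left(\{\gamma^{(L)}_k\}_{k\ge0},\{\widetilde\gamma^{(L)}_k-\widetilde\gamma^{(L)}_{k-1}\}_{k\ge1}\right)\Rightarrow\left(\{Z_k\}_{k\ge0},\{\xi_k\}_{k\ge1}\right)\quad\mbox{as }L\to\infty.
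\]
Here $Z$ is the Markov chain with transition probabilities $\mathsf Q^{(\rho)}$ and $\PP(Z_0=n)=\alpha_nh_\rho(n)/C_{\vv\alpha,\rho}$. The variables $\xi_k$ are i.i.d., independent of $Z$, and
\[
\PP(\xi_k=1)=\frac{1}{\rho\lambda_\rho},\qquad
\PP(\xi_k=0)=\frac{\sigma}{\lambda_\rho},\qquad
\PP(\xi_k=-1)=\frac{\rho}{\lambda_\rho}.
\]
\end{theorem}

\begin{remark}
Bryc and Wang assume $\sum_n(n+1)\alpha_n\rho^n<\infty$. This implies $C_{\vv\alpha,\rho}<\infty$, since $h_\rho(n)\le(n+1)\rho^n$. For $\rho>1$ our hypothesis is equivalent to $\sum_n\alpha_n\rho^n<\infty$. It cannot be weakened in that case, because the constant paths give $\fC_L\ge\sigma^L\sum_n\alpha_n\rho^n$.
\end{remark}

\subsection{Earlier proofs and related literature}

The proofs of \citet{BW24} are spectral. They write a joint generating function as a product of infinite matrices, turn it into an integral of Chebyshev polynomials by Viennot's formula, and show that the integral concentrates at the top of the spectrum. For Theorem \ref{T2} they also continue the integral analytically in $\rho$, which produces an atom when $\rho>1$, and estimate a remainder term. \citet{BKW} streamlined the method and extended Theorem \ref{T1} to edge weights that depend on the altitude, leaving aside the case $\rho\ge1$. These are the only earlier proofs that we know of. Our argument is specific to constant edge weights.

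We compute the probabilities of cylinder events directly, which requires only ratios of path weights. Obtaining a conditioned walk from such ratios is a standard idea; see \citet{Keener92} and \citet{BD94}. The closest in method to this note are Sections 2 and 3 of \citet{DW26}, where simple and left-continuous walks with a fixed starting point are handled by the reflection principle, the hitting time formula and the local central limit theorem. Local estimates like our Lemma \ref{L:ratio} are known for much more general walks; see \citet{CC13} and the references there. For $\sigma=2$, \citet{SY26} use combinatorial estimates on Motzkin paths to approximate the stationary measure of the open exclusion process away from the boundaries.

The simplification here comes from two observations. First, the ballot formula and Pascal's rule give a recursion that contracts by the factor $|\sigma-2|/(\sigma+2)$. This replaces both the integral representation and its asymptotic analysis. Second, when $\sum(n+1)\beta_n$ diverges, any bounded set of right end points is negligible, and $h_\rho$ can then be read off from the reflection formula. This replaces the analytic continuation and the remainder estimate.

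Section \ref{sec:2} contains the two classical identities that we need. Theorem \ref{T1} is proved in Section \ref{sec:3} and Theorem \ref{T2} in Section \ref{sec:4}. No result from the works cited above is used.

\section{Reflection and ballot formulas}\label{sec:2}

Define the trinomial coefficients $t_L(k)$ by
\[
\left(z+\sigma+z^{-1}\right)^L=\sum_{k\in\ZZ}t_L(k)z^k.
\]
Thus $t_L(k)=t_L(-k)$ is the total weight of the paths of length $L$ from $0$ to $k$ when negative altitudes are allowed, and Pascal's rule reads
\begin{equation}\label{eq:pascal}
t_{L+1}(k)=t_L(k-1)+\sigma t_L(k)+t_L(k+1).
\end{equation}

\begin{proposition}
For all $L,k,m,n\ge0$,
\begin{align}
\W^{(L)}_{0,k}&=t_L(k)-t_L(k+2)=\frac{k+1}{L+1}\,t_{L+1}(k+1),\label{eq:ballot}\\
\W^{(L)}_{m,n}&=\sum_{j=0}^{m\wedge n}\W^{(L)}_{0,m+n-2j}.\label{eq:CG}
\end{align}
\end{proposition}

Formula \eqref{eq:ballot} is the ballot theorem for lazy walks; compare \citet[Chapter III]{Feller}. Formula \eqref{eq:CG} is a form of the Clebsch--Gordan rule for $SU(2)$.

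\begin{proof}
Consider the unrestricted paths from $m$ to $n$ that visit $-1$. Reflecting the part before the first visit about the level $-1$ is a weight-preserving bijection onto the unrestricted paths from $-m-2$ to $n$. Hence
\[
\W^{(L)}_{m,n}=t_L(|m-n|)-t_L(m+n+2).
\]
The case $m=0$ is the first equality in \eqref{eq:ballot}, and \eqref{eq:CG} follows by telescoping. For the second equality in \eqref{eq:ballot}, compare the coefficients of $z^k$ in
\[
\frac{d}{dz}\left(z+\sigma+z^{-1}\right)^{L+1}=(L+1)\left(1-z^{-2}\right)\left(z+\sigma+z^{-1}\right)^L.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{sec:3}

Unless stated otherwise, limits are taken as $L\to\infty$ with all other indices fixed. The limits in the first lemma are a special case of the ratio limit theorem of \citet{CE51}. We prove them from a recursion, as \citet{Woan02} does for the ratio of consecutive Motzkin numbers.

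\begin{lemma}\label{L:flat}
Let $s_L:=t_L(0)+t_L(1)>0$. For every $k\ge0$,
\[
t_L(k)\le s_L,\qquad \frac{t_L(k)}{s_L}\to\frac12,\qquad \frac{s_{L+1}}{s_L}\to\sigma+2.
\]
\end{lemma}

\begin{proof}
The quantity in \eqref{eq:ballot} is non-negative, so $t_L(k+2)\le t_L(k)$, and therefore $t_L(k)\le s_L$. By \eqref{eq:pascal} we get $t_{L+1}(k+1)\le(\sigma+2)s_L$, and \eqref{eq:ballot} now gives
\begin{equation}\label{eq:gap}
t_L(k+2)=t_L(k)+o(s_L).
\end{equation}
It remains to compare the two parities. By \eqref{eq:pascal} and \eqref{eq:gap},
\[
t_{L+1}(0)=\sigma t_L(0)+2t_L(1),\qquad
t_{L+1}(1)=2t_L(0)+\sigma t_L(1)+o(s_L).
\]
Adding these gives $s_{L+1}/s_L\to\sigma+2$. Subtracting them and dividing by $s_{L+1}$, we find that $r_L:=(t_L(0)-t_L(1))/s_L\in[-1,1]$ satisfies
\[
r_{L+1}=\frac{\sigma-2}{\sigma+2}\,r_L+o(1).
\]
Hence $\limsup|r_L|\le\frac{|\sigma-2|}{\sigma+2}\limsup|r_L|$. As $\sigma>0$, this forces $r_L\to0$. So $t_L(k)/s_L\to1/2$ for $k=0,1$, and then for every $k$ by \eqref{eq:gap}.
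\end{proof}

\begin{lemma}\label{L:ratio}
Let $A_L:=s_{L+1}/(2L+2)$. Then $A_{L+1}/A_L\to\lambda_1$, and for all $m,n\ge0$,
\[
\frac{\W^{(L)}_{m,n}}{A_L}\le2(m+1)(n+1),\qquad
\frac{\W^{(L)}_{m,n}}{A_L}\to(m+1)(n+1).
\]
\end{lemma}

\begin{proof}
The first claim follows from Lemma \ref{L:flat}, since $\lambda_1=\sigma+2$. By \eqref{eq:ballot} we have $\W^{(L)}_{0,k}/A_L=2(k+1)t_{L+1}(k+1)/s_{L+1}$. By Lemma \ref{L:flat}, this is at most $2(k+1)$ and tends to $k+1$. Now use \eqref{eq:CG} and $\sum_{j=0}^{m\wedge n}(m+n-2j+1)=(m+1)(n+1)$.
\end{proof}

We shall recognize the limits by the following formula. If $Z$ is the chain in Theorem \ref{T2} and $\vv x=(x_0,\dots,x_K)$ is a Motzkin path, then the product of the transition probabilities \eqref{eq:Q} telescopes to
\begin{equation}\label{eq:chain}
\PP\big((Z_0,\dots,Z_K)=\vv x\big)=\frac{\alpha_{x_0}w(\vv x)h_\rho(x_K)}{C_{\vv\alpha,\rho}\,\lambda_\rho^K}.
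\end{equation}
With $\rho=1$ this describes $X$, and also $X'$ once $\vv\alpha$ is replaced by $\vv\beta$.

\begin{proof}[Proof of Theorem \ref{T1}]
By Lemma \ref{L:ratio} and dominated convergence, $\fC_L$ is finite and $\fC_L/A_L\to C_{\vv\alpha,1}C_{\vv\beta,1}$. Fix Motzkin paths $\vv x,\vv y$ of length $K$, and take $L\ge2K$. Summing over the middle part of the path and using Lemma \ref{L:ratio} again, we obtain
\begin{align*}
\PP\left(\gamma^{(L)}_k=x_k,\ \widetilde\gamma^{(L)}_k=y_k,\ 0\le k\le K\right)
&=\frac{\alpha_{x_0}w(\vv x)\,\W^{(L-2K)}_{x_K,y_K}\,w(\vv y)\beta_{y_0}}{\fC_L}\\
&\to\frac{\alpha_{x_0}w(\vv x)(x_K+1)}{C_{\vv\alpha,1}\,\lambda_1^K}\cdot
\frac{\beta_{y_0}w(\vv y)(y_K+1)}{C_{\vv\beta,1}\,\lambda_1^K}.
\end{align*}
By \eqref{eq:chain}, the limit is $\PP((X_0,\dots,X_K)=\vv x)\,\PP((X'_0,\dots,X'_K)=\vv y)$. These limits sum to one over $\vv x$ and $\vv y$. Hence the finite-dimensional distributions converge, which is the asserted weak convergence.
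\end{proof}

\section{Proof of Theorem \ref{T2}}\label{sec:4}

Fix $\rho\ge1$ and consider the finite sums
\[
H_L(m):=\sum_{n\ge0}\W^{(L)}_{m,n}\rho^n,\qquad B_L:=H_L(0)>0.
\]
The sequence $B_L$ takes over the role of $A_L$.

\begin{lemma}\label{L:free}
We have $A_L=o(B_L)$ and $B_{L+1}/B_L\to\lambda_\rho$. For all $m\ge0$,
\begin{equation}\label{eq:free}
\frac{H_L(m)}{B_L}\le h_\rho(m),\qquad \frac{H_L(m)}{B_L}\to h_\rho(m).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{L:ratio} and Fatou's lemma, $\liminf B_L/A_L\ge\sum_{n\ge0}(n+1)\rho^n=\infty$. Next, insert \eqref{eq:CG} into the definition of $H_L(m)$ and substitute $k=m+n-2j$:
\[
H_L(m)=\sum_{j=0}^m\sum_{n\ge j}\W^{(L)}_{0,m+n-2j}\,\rho^n
=\sum_{j=0}^m\rho^{2j-m}\sum_{k\ge m-j}\W^{(L)}_{0,k}\rho^k.
\]
The sum over $k$ is $B_L$ with at most $m$ initial terms removed. Each removed term is non-negative and is $O(A_L)=o(B_L)$. This proves \eqref{eq:free}. Finally, splitting off the first step of the path gives $B_{L+1}=\sigma B_L+H_L(1)$, so $B_{L+1}/B_L\to\sigma+h_\rho(1)=\lambda_\rho$.
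\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By \eqref{eq:free} and dominated convergence, $\fC_L=\sum_m\alpha_mH_L(m)$ is finite and $\fC_L/B_L\to C_{\vv\alpha,\rho}$. The inequality of arithmetic and geometric means gives $m+1\le h_\rho(m)$. So by Lemmas \ref{L:ratio} and \ref{L:free}, for every $n$,
\[
\PP\left(\gamma^{(L)}_L=n\right)=\frac{\rho^n}{\fC_L}\sum_{m\ge0}\alpha_m\W^{(L)}_{m,n}
\le2(n+1)\rho^nC_{\vv\alpha,\rho}\,\frac{A_L}{\fC_L}\to0.
\]
Thus $\gamma^{(L)}_L\to\infty$ in probability.

Now fix a Motzkin path $\vv x$ of length $K$ and $\epsilon_1,\dots,\epsilon_K\in\{-1,0,1\}$. For $L\ge2K$, let $E_L$ be the event that the path begins with $\vv x$ and that $\widetilde\gamma^{(L)}_k-\widetilde\gamma^{(L)}_{k-1}=\epsilon_k$ for $k=1,\dots,K$. On $E_L$, the altitude $n=\gamma^{(L)}_{L-K}$ determines the final segment. Let $N$ be the set of $n$ for which this segment stays non-negative. It does not depend on $L$ and contains every $n\ge K$. The weight of the final segment, including that of its right end point, is
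\[
\sigma^{\#\{k:\ \epsilon_k=0\}}\rho^{\,n-\epsilon_1-\dots-\epsilon_K}=\rho^n\lambda_\rho^K\,p,
\qquad\mbox{where } p:=\prod_{k=1}^K\PP(\xi_k=\epsilon_k).
\]
Therefore
\[
\PP(E_L)=\frac{\alpha_{x_0}w(\vv x)\,\lambda_\rho^K\,p}{\fC_L}\sum_{n\in N}\W^{(L-2K)}_{x_K,n}\rho^n.
\]
By Lemma \ref{L:ratio}, the sum equals $H_{L-2K}(x_K)+O(A_{L-2K})$. By Lemma \ref{L:free}, this is asymptotic to $h_\rho(x_K)\lambda_\rho^{-2K}B_L$. In view of \eqref{eq:chain},
\[
\PP(E_L)\to\frac{\alpha_{x_0}w(\vv x)h_\rho(x_K)}{C_{\vv\alpha,\rho}\,\lambda_\rho^K}\,p
=\PP\big((Z_0,\dots,Z_K)=\vv x\big)\prod_{k=1}^K\PP(\xi_k=\epsilon_k).
\]
These limits again sum to one, so the finite-dimensional distributions converge.
\end{proof}

\begin{remark}
Bryc and Wang ask for other examples of infinite boundary measures, and the same proof supplies some. Suppose that $\beta_n>0$, $\beta_{n+1}/\beta_n\to\rho\in[1,\infty)$ and $\sum_n(n+1)\beta_n=\infty$. Put
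\[
g_m(k):=\frac1{\beta_k}\sum_{i=0}^{m\wedge k}\beta_{k+m-2i},
\]
so that $g_m(k)\to h_\rho(m)$ as $k\to\infty$. Then the conclusions of Theorem \ref{T2} hold provided that $\sum_m\alpha_m\sup_kg_m(k)<\infty$.

To see this, define $H_L(m)$ with $\beta_n$ in place of $\rho^n$. Fatou's lemma still gives $A_L=o(B_L)$, and \eqref{eq:CG} gives $H_L(m)=\sum_kg_m(k)\W^{(L)}_{0,k}\beta_k$. So $H_L(m)/B_L$ is an average of $g_m$ in which the weight of each fixed $k$ tends to zero. It is therefore at most $\sup_kg_m(k)$ and tends to $h_\rho(m)$. In the computation of $\PP(E_L)$ we have $\beta_{n-\epsilon_1-\dots-\epsilon_K}\sim\beta_n\rho^{-\epsilon_1-\dots-\epsilon_K}$ as $n\to\infty$. This suffices, since any bounded set of $n$ contributes $o(B_L)$. For example, if $\beta_n=(n+1)^q$ with $q\ge-2$, then $g_m(k)\le(m+1)^{1+|q|}$, so the limit with $\rho=1$ holds whenever $\sum_m(m+1)^{1+|q|}\alpha_m<\infty$.
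\end{remark}

\end{document}
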